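\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{notation}[theorem]{\indent\sc Notation}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Qb{\overline{\mathbb{Q}}}
\def\OO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\Gal{\mathrm{Gal}}

\title{Construction of CM abelian varieties\\ with prescribed fields of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a number field. We show that $M$ is the field of moduli of a principally polarized abelian variety with complex multiplication if and only if it is contained in an abelian extension of a CM-field. The variety can be taken to be indecomposable, and we construct it from Shimura's reciprocity law and a self-dual code. As an application we determine which fields of moduli occur inside an arbitrary algebraic extension of $\mathbb{Q}$, and answer a question of Hultberg on CM moduli of unbounded dimension.
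\end{abstract}

\section{Introduction}

The field of moduli of an elliptic curve with complex multiplication is a subfield of index two of a ring class field. Such fields are very special. Even together with all roots of unity they do not generate the maximal abelian extension of an imaginary quadratic field (see \cite{Schappacher} for the history). In higher dimension, Shimura and Taniyama (\cite{Shimura98}) proved that the field of moduli of a polarized abelian variety with complex multiplication lies in an abelian extension of a CM-field. For a fixed CM-field $K$, the class fields obtained in this way from moduli and torsion points were studied by Shimura (\cite{Shimura62}), Ovseevich (\cite{Ovseevich}) and Wei (\cite{Wei}). In general they fall short of $K_{ab}$, and an extension of exponent two is still missing after the abelian extensions of the maximal real subfield are adjoined. Shimura (\cite{Shimura67}) reached the ray class fields of $K$ by other means, namely from quaternionic curves with level structure. These results leave open the inverse problem: which number fields \emph{are} fields of moduli of abelian varieties with complex multiplication?

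A related problem is to describe the CM moduli lying in a given algebraic field $L$. If $L$ is a number field, there are only finitely many in each dimension by Tsimerman (\cite{Tsimerman}). Hultberg found infinite extensions with this property in dimension one. Recently Kawaguchi and Pazuki (\cite{KP}) used heights and Northcott numbers to find, for each fixed $g$, uncountably many fields containing only finitely many moduli of simple principally polarized CM abelian varieties of dimension $g$. They record Hultberg's question whether an infinite extension of $\Q$ can contain only finitely many CM moduli when the dimension is allowed to vary.

In this paper we settle both problems. Let $\Omega$ be the union of the fields $K_{ab}$ over all CM-fields $K$. We prove that
\begin{quote}
\emph{a number field is the field of moduli of an indecomposable principally polarized abelian variety with complex multiplication if and only if it is contained in $\Omega$}
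\end{quote}
(Theorem \ref{main}). The condition can be read off from the Galois group: it says that products of two complex conjugations commute with each other. Thus every totally real field, every metabelian field and every ray class field of a CM-field occurs, while the field generated by a root of $X^4-X-1$ does not. No level structure is used, and the equality of fields is over $\Q$, not over a reflex field.

In Section \ref{class} we show that an abelian extension of a CM-field falls into a ring class field after a totally real base change. That moduli and torsion points together generate $\Omega$ could be deduced from this and \cite{Wei}. For the inverse problem we need much more, and in Section \ref{simple} we place any number field $M\subset\Omega$ inside the field of moduli of one simple variety without level structure (Theorem \ref{contain}). In Section \ref{exact} we glue the conjugates of this variety so that the field of moduli drops to exactly $M$. Finally, in Section \ref{infinite} we treat Hultberg's question (Theorem \ref{finite}, Corollary \ref{example} and Remark \ref{answer}). For simple varieties the answer is affirmative for moduli with a level structure of any fixed level $n\geq3$. It is negative for moduli without level structure, but then there are infinite extensions containing no CM moduli, in any dimension, besides those already in $\Q$.

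\begin{notation}
All number fields are subfields of $\Qb\subset\mathbb{C}$, and Galois groups act on the left. Complex conjugation is written $c$ or $x\mapsto\overline{x}$. For a number field $K$ we let $\OO_K$ be its ring of integers and $K_{ab}$ its maximal abelian extension, and we put $\widehat{\OO}_K=\OO_K\otimes\widehat{\Z}$. The group of ideles is $K_\mathbb{A}^\times$, the group of finite ideles is $K_f^\times$, and the Artin symbol is $[\,\cdot\,,K]$. If $K$ is totally imaginary, then the Artin map $K_f^\times\to\Gal(K_{ab}/K)$ is surjective and trivial on the diagonal image of $K^\times$. For a lattice $\fa$ in $K$ and a prime $p$ we put $\fa_p=\fa\otimes\Z_p$ and $K_p=K\otimes\Q_p$.
\end{notation}

\section{Shimura's reciprocity law}\label{reciprocity}

We first collect the facts on complex multiplication which will be used.

An abelian variety $A$ over $\Qb$ has \textit{complex multiplication} (CM) if $\mathrm{End}(A)\otimes\Q$ contains a commutative semisimple algebra of degree $2\dim A$. Let $\lambda$ be a principal polarization of $A$. The \textit{field of moduli} $\Q(A,\lambda)$ is the fixed field of
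\begin{equation*}
\{\sigma\in\Gal(\Qb/\Q)~|~(\sigma A,\sigma\lambda)\cong(A,\lambda)\}.
\end{equation*}
It is the field generated by the coordinates of the corresponding point of the coarse moduli space $\mathcal{A}_g$ over $\Q$. We say that $(A,\lambda)$ is \textit{indecomposable} if it is not a product of two nonzero principally polarized abelian varieties. By a \textit{level $n$ structure} we mean a basis $\alpha$ of $A[n]$, and $\Q(A,\lambda,\alpha)$ is defined in the same way.

Composita and normal closures of CM-fields are CM-fields. Hence
\begin{equation*}
\Omega=\bigcup_{K\textrm{ a CM-field}}K_{ab}
\end{equation*}
is a Galois extension of $\Q$.

\begin{proposition}\label{abelian}
If $(A,\lambda)$ is a principally polarized CM abelian variety and $\alpha$ is a level structure on it, then $\Q(A,\lambda)\subset\Q(A,\lambda,\alpha)\subset\Omega$.
\end{proposition}
\begin{proof}
See \cite[Theorem 26.8]{Shimura98}. The field lies in an abelian extension of the compositum of the reflex fields of the simple factors of $A$.
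\end{proof}

Now let $K$ be a CM-field of degree $2g$ which is Galois over $\Q$ with group $G$, and let $\Phi\subset G$ be a CM-type, so that $G$ is the disjoint union of $\Phi$ and $c\Phi$. Let $\xi\in K$ satisfy
\begin{equation}\label{xi}
\overline{\xi}=-\xi\quad\textrm{and}\quad\mathrm{Im}\,\psi(\xi)>0\quad\textrm{for all }\psi\in\Phi.
\end{equation}
Such elements exist by weak approximation. Put $E_\xi(x,y)=\mathrm{Tr}_{K/\Q}(\xi x\overline{y})$, and let $\fa$ be any lattice in $K$ which is self-dual for $E_\xi$. We do not assume that $\fa$ is an $\OO_K$-module. Then $A=\mathbb{C}^\Phi/\Phi(\fa)$ is an abelian variety which can be defined over $\Qb$. It has a principal polarization $\lambda$ with Riemann form $E_\xi$ and an embedding $\iota:K\to\mathrm{End}(A)\otimes\Q$. We say that $(A,\lambda,\iota)$ is \textit{of type} $(\Phi,\fa,\xi)$. Triples of types $(\Phi,\fa',\xi')$ and $(\Phi,\fa,\xi)$ are isomorphic if and only if
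\begin{equation}\label{iso}
a\fa'=\fa\quad\textrm{and}\quad\xi'=a\overline{a}\,\xi\quad\textrm{for some }a\in K^\times.
\end{equation}

\begin{proposition}[Shimura--Taniyama]\label{law}
Suppose that $\tau\Phi\neq\Phi$ and $\Phi\tau\neq\Phi$ for every $\tau\neq1$ in $G$, and let $(A,\lambda,\iota)$ be of type $(\Phi,\fa,\xi)$.
\begin{itemize}
\item[\textup{(i)}] The variety $A$ is simple, $\iota$ is an isomorphism, and the reflex field of $\Phi$ is $K$.
\item[\textup{(ii)}] Let $\sigma\in\Gal(\Qb/K)$ and $s\in K_f^\times$ satisfy $\sigma=[s,K]$ on $K_{ab}$. Put $\Phi^*(s)=\prod_{\psi\in\Phi}\psi^{-1}(s)$, and let $r\in\Q_{>0}$ be the norm of the ideal of $s$. Then $(\sigma A,\sigma\lambda,\sigma\iota)$ is of type $(\Phi,\Phi^*(s)^{-1}\fa,r\xi)$.
\end{itemize}
\end{proposition}
\begin{proof}
\cite[\S8.2, \S8.3 and Theorem 18.6]{Shimura98}.
\end{proof}

\section{Class fields over CM-fields}\label{class}

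Let $M$ be a number field with normal closure $\widetilde{M}$, and put $\Gamma=\Gal(\widetilde{M}/\Q)$. We denote by $\Delta_M$ the subgroup of $\Gamma$ generated by the products $c'c''$, where $c'$ and $c''$ run over the conjugates of $c$. It is normal in $\Gamma$ and contained in the commutator subgroup.

\begin{lemma}\label{criterion}
We have $M\subset\Omega$ if and only if $\Delta_M$ is abelian.
\end{lemma}
\begin{proof}
Suppose that $M\subset K_{ab}$ for a CM-field $K$, which we may take to be Galois over $\Q$. Then $\widetilde{M}\subset K_{ab}$. All complex conjugations agree on $K$, so $\Delta_M$ is contained in the image of $\Gal(K_{ab}/K)$ and is abelian.

Conversely, all complex conjugations agree on the fixed field $M_0$ of $\Delta_M$. Thus $M_0$ is totally real or a CM-field, and $M_0(\sqrt{-1})$ is a CM-field. If $\Delta_M$ is abelian, then $\widetilde{M}(\sqrt{-1})$ is an abelian extension of it.
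\end{proof}

\begin{lemma}\label{base}
Let $M\subset\Omega$ be a number field. Then there is a CM-field $k$, Galois over $\Q$ and of degree at least $4$, such that $M\subset k_{ab}$ and $[x,k]$ is trivial on $M$ for every idele $x$ of the maximal real subfield $F$ of $k$.
\end{lemma}
\begin{proof}
Choose a CM-field $k_1$ with $M\subset(k_1)_{ab}$, and let $F_1$ be its maximal real subfield. Consider the continuous homomorphism
\begin{equation*}
\rho:(F_1)_\mathbb{A}^\times\longrightarrow\Gal(Mk_1/k_1),\qquad x\longmapsto[x,k_1]|_{Mk_1}.
\end{equation*}
It is trivial on $F_1^\times$. It is also trivial on the whole archimedean part, because all archimedean places of $k_1$ are complex. Hence the class field $F'$ of $F_1$ corresponding to $\ker\rho$ is a totally real number field, and $k_1F'$ is a CM-field.

Let $k$ be a CM-field containing $k_1F'$ which is Galois over $\Q$ and of degree at least $4$. Then $M\subset k_{ab}$ and $F'\subset F$. Since $k=k_1F$ and $k_1\cap F=F_1$, the map $N_{k/k_1}$ coincides with $N_{F/F_1}$ on $F_\mathbb{A}^\times$. For $x\in F_\mathbb{A}^\times$ we therefore get
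\begin{equation*}
[x,k]|_{Mk_1}=\rho\big(N_{F/F_1}(x)\big)=\rho\big(N_{F'/F_1}(N_{F/F'}(x))\big)=1.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{ninety}
Let $M$ and $k$ be as in Lemma \ref{base}. There is a positive integer $N$ with the following property. Suppose that $t\in k_f^\times$ satisfies $t/\overline{t}=\beta v$, where
\begin{equation*}
\beta\in k^\times,\quad\beta\overline{\beta}=1,\quad v\in\widehat{\OO}_k^\times,\quad v\equiv1\pmod{N\widehat{\OO}_k}.
\end{equation*}
Then $[t,k]$ is trivial on $M$.
\end{lemma}
\begin{proof}
Let $m$ be a positive integer divisible by the conductor of $Mk/k$ and by the discriminant of $k$, and put $N=2m$. By Hilbert's Theorem 90 we have $\beta=b/\overline{b}$ with $b\in k^\times$. Note that $v\overline{v}=1$. We claim that $v=y/\overline{y}$ for some $y\in\widehat{\OO}_k^\times$ with $y\equiv1\pmod{m}$.

If $p\mid m$, take $y_p=(1+v_p)/2$. It is congruent to $1$ modulo $m$, hence a unit, and $y_p/\overline{y_p}=(1+v_p)/(1+v_p^{-1})=v_p$. If $p\nmid m$, we work at each prime of $F$ above $p$. At a prime which splits in $k$ the component of $v$ has the form $(z,z^{-1})$, and we take $(z,1)$. At an inert prime we apply Hilbert's Theorem 90 and multiply the solution by a power of the uniformizer $p$ to make it a unit. This proves the claim.

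Now $x=t/(by)$ satisfies $\overline{x}=x$, so it is a finite idele of $F$. Each of $[b,k]$, $[y,k]$ and $[x,k]$ is trivial on $M$, the last by Lemma \ref{base}.
\end{proof}

\section{Construction of simple abelian varieties}\label{simple}

We fix a number field $M\subset\Omega$, and take $k$ and $N$ as in Lemmas \ref{base} and \ref{ninety}. Put $g=[k:\Q]\geq4$. Choose a positive integer $D$ with $\sqrt{D}\notin k$, and let
\begin{equation*}
K=k(\sqrt{D}),\qquad G=\Gal(K/\Q)=\Gal(k/\Q)\times\{1,\varepsilon\}.
\end{equation*}
Then $K$ is a CM-field of degree $2g$, whose complex conjugation is $(c,1)$. Take a CM-type $\Psi$ of $k$ with $1\in\Psi$, and define a CM-type of $K$ by
\begin{equation*}
\Phi=\{(\varphi,1)~|~\varphi\in\Psi\}\cup\{(c\varphi,\varepsilon)~|~\varphi\in\Psi,~\varphi\neq1\}\cup\{(1,\varepsilon)\}.
\end{equation*}

\begin{lemma}\label{type}
The type $\Phi$ satisfies the assumption of Proposition \ref{law}. Moreover, for $s\in K_f^\times$ and $t=N_{K/k}(s)$ we have
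\begin{equation}\label{norm}
N_{K/k}\big(\Phi^*(s)\big)=N_{K/\Q}(s)\cdot t/\overline{t}.
\end{equation}
\end{lemma}
\begin{proof}
For $\varphi\in\Gal(k/\Q)$ let $n_\varphi$ be the number of elements of $\Phi$ which restrict to $\varphi$. Then $n_1=2$, $n_c=0$, and $n_\varphi=1$ for all other $\varphi$. Suppose that $\tau\Phi=\Phi$ or $\Phi\tau=\Phi$. Since $1$ is the only element with $n_\varphi=2$, we see that $\tau$ is trivial on $k$. Since some $n_\varphi$ equals $1$, we cannot have $\tau=(1,\varepsilon)$. Hence $\tau=1$.

The element $(1,\varepsilon)$ is central in $G$, so that
\begin{equation*}
N_{K/k}\big(\Phi^*(s)\big)=\prod_\varphi\varphi^{-1}(t)^{n_\varphi}=N_{k/\Q}(t)\cdot t/\overline{t}.\qedhere
\end{equation*}
\end{proof}

We next choose the lattice. Its components at the primes dividing $N$ take the place of a level structure. Its component at one further prime forces the reflex field into the field of moduli.

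\begin{lemma}\label{lattice}
There are an element $\xi$ satisfying \textup{(\ref{xi})}, a lattice $\fa$ in $K$ which is self-dual for $E_\xi$, and a prime $\ell$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] If $u\in K_f^\times$ and $u\fa=\fa$, then $u\in\widehat{\OO}_K^\times$ and $u\equiv z\pmod{N\widehat{\OO}_K}$ for some $z\in\Z$.
\item[\textup{(ii)}] If $\tau\in G$, $y\in K_\ell^\times$ and $y\cdot\tau(\fa_\ell)=\fa_\ell$, then $\tau=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Take any $\xi_0$ satisfying (\ref{xi}), and a symplectic $\Q$-basis $e_1,\ldots,e_g$, $f_1,\ldots,f_g$ of $K$ for $E_{\xi_0}$ with $e_1=1$. Choose a positive integer $h$ such that all $he_i$ and $hf_i$ belong to $N\OO_K$. Then
\begin{equation*}
\fa'=\Z e_1+\Z h^2f_1+\sum_{i=2}^g(\Z he_i+\Z hf_i)
\end{equation*}
is self-dual for $E_\eta$, where $\eta=\xi_0/h^2$, and $1\in\fa'\subset\Z+N\OO_K$.

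Let $\ell\nmid N$ be a prime which splits completely in $K$ and at which $\eta$ is a unit. Fixing an embedding of $K$ into $\Q_\ell$, we identify $K_\ell$ with $\Q_\ell^G$ by $x\mapsto(x_\psi)_\psi=(\psi(x))_\psi$. In these coordinates
\begin{equation*}
\tau(x)_\psi=x_{\psi\tau},\qquad E_\eta(x,x')=\sum_{\psi\in\Phi}\eta_\psi\,(x_\psi x'_{c\psi}-x_{c\psi}x'_\psi).
\end{equation*}
Define
\begin{equation*}
U=\Big\{x\in\F_\ell^G~\Big|~x_\psi=x_{\psi'}\textrm{ for all }\psi,\psi'\in\Phi,\quad\sum_{\psi\in\Phi}\eta_\psi x_{c\psi}=0\Big\}.
\end{equation*}
This is an isotropic subspace of dimension $g$. Hence its inverse image $\mathfrak{b}$ in $\Z_\ell^G$ is self-dual for $E_\xi$, where $\xi=\eta/\ell$. Let $\fa$ be the lattice with $\fa_\ell=\mathfrak{b}$ and $\fa_p=\fa'_p$ for all $p\neq\ell$. It is self-dual for $E_\xi$ because it is so at every prime.

(i) Both $u_p$ and $u_p^{-1}$ preserve a lattice, so they are integral for every $p$. If $p\mid N$, then $u_p=u_p\cdot1\in\fa_p\subset\Z_p+N(\OO_K)_p$. We obtain $z$ from the Chinese remainder theorem.

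(ii) Every coordinate maps $\mathfrak{b}$ onto $\Z_\ell$. Therefore all coordinates of $y$ are units, and $x\mapsto y\cdot\tau(x)$ induces a map of $U$ onto itself which permutes and rescales the coordinates. Consider the vectors of $U$ having exactly two nonzero coordinates. Since $g\geq3$, they vanish on $\Phi$, and the union of their supports is exactly $c\Phi$. It follows that $c\Phi\tau=c\Phi$, and so $\tau=1$ by Lemma \ref{type}.
\end{proof}

\begin{theorem}\label{contain}
Every number field $M\subset\Omega$ is contained in the field of moduli of a simple principally polarized CM abelian variety.
\end{theorem}
\begin{proof}
Let $(A,\lambda,\iota)$ be of type $(\Phi,\fa,\xi)$ with the data constructed above. By Proposition \ref{law} the variety $A$ is simple. Let $\sigma\in\Gal(\Qb/\Q)$, and suppose that there is an isomorphism $\mu:(\sigma A,\sigma\lambda)\to(A,\lambda)$. We have to show that $\sigma$ is trivial on $M$.

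Since $\iota$ is an isomorphism, there is $\tau\in G$ such that
\begin{equation*}
\mu\circ(\sigma\iota)(x)\circ\mu^{-1}=\iota(\tau(x))\quad\textrm{for all }x\in K.
\end{equation*}
The map $P\mapsto\mu(\sigma P)$ on torsion points induces an automorphism of the Tate module $T_\ell A=\fa_\ell$. Its extension to $K_\ell$ is $\tau$-semilinear, and hence has the form $x\mapsto y\cdot\tau(x)$ with $y\in K_\ell^\times$. By Lemma \ref{lattice} (ii) we get $\tau=1$, that is, $\mu$ is $K$-linear. Now $K$ acts on the tangent space of $\sigma A$ through $\sigma\Phi$ and on that of $A$ through $\Phi$. Thus $\sigma\Phi=\Phi$, and $\sigma$ is trivial on $K$ by Lemma \ref{type}.

Write $\sigma=[s,K]$ on $K_{ab}$ with $s\in K_f^\times$, and $N_{K/\Q}(s)=rw$ with $r\in\Q_{>0}$ and $w\in\widehat{\Z}^\times$. By Proposition \ref{law} (ii) and (\ref{iso}) there is $a\in K^\times$ such that
\begin{equation*}
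\Phi^*(s)=au,\qquad u\fa=\fa,\qquad a\overline{a}=r.
\end{equation*}
Since $\Phi^*(s)\overline{\Phi^*(s)}=N_{K/\Q}(s)$, we have $u\overline{u}=w$. Put $t=N_{K/k}(s)$. Then (\ref{norm}) gives
\begin{equation*}
t/\overline{t}=\beta v,\qquad\textrm{where}\quad\beta=\frac{N_{K/k}(a)}{r}\quad\textrm{and}\quad v=\frac{N_{K/k}(u)}{w}.
\end{equation*}
Here $\beta\overline{\beta}=N_{K/k}(r)/r^2=1$. By Lemma \ref{lattice} (i) the idele $u$ is a unit congruent to a rational integer $z$ modulo $N$. Hence $N_{K/k}(u)$ and $w=u\overline{u}$ are both units congruent to $z^2$, so that $v\in\widehat{\OO}_k^\times$ and $v\equiv1\pmod{N\widehat{\OO}_k}$. By Lemma \ref{ninety} the symbol $[t,k]$ is trivial on $M$. This symbol is the restriction of $\sigma$ to $k_{ab}$, and the theorem follows.
\end{proof}

\section{Construction of fields of moduli}\label{exact}

To pass from an inclusion of fields to an equality we shall glue conjugate varieties along their $2$-torsion. The gluing is modelled on Construction A of Leech and Sloane (\cite[Chapter 5]{CS}), and the code is a neighbor, in the sense of Kneser, of a sum of Golay codes.

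\begin{lemma}\label{code}
Let $H$ be a finite set with $|H|\geq4$, and put $I=H\times\{1,\ldots,24\}$. There is a subspace $C\subset\F_2^I$, equal to its own orthogonal complement, with the following properties.
\begin{itemize}
\item[\textup{(i)}] $C$ is invariant under all permutations of $H$.
\item[\textup{(ii)}] Every nonzero vector of $C$ has at least $8$ nonzero coordinates.
\item[\textup{(iii)}] There is no partition of $I$ into nonempty sets $I_1$ and $I_2$ such that $C=(C\cap\F_2^{I_1})\oplus(C\cap\F_2^{I_2})$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal{G}\subset\F_2^{24}$ be the extended Golay code. It is self-dual of minimal weight $8$, and any five coordinates lie in the support of a word of weight $8$ (\cite[Chapters 3 and 10]{CS}). Let $x\in\F_2^I$ be the vector with support $H\times\{1,2\}$, and put
\begin{equation*}
C=(\mathcal{G}^H\cap x^\perp)+\F_2x.
\end{equation*}
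Since $x\notin\mathcal{G}^H$ and $x\cdot x=0$, the space $C$ is self-dual, and (i) is clear. A vector of $x+\mathcal{G}^H$ has weight at least $2$ in every block $\{\gamma\}\times\{1,\ldots,24\}$, which gives (ii).

Suppose that there is a partition as in (iii). By (ii), the support of a vector of $C$ of weight $8$ lies in one part. For each $(\gamma,j)\in I$ there is a Golay word of weight $8$ in the block of $\gamma$ whose support contains $(\gamma,1)$, $(\gamma,2)$ and $(\gamma,j)$. It is orthogonal to $x$, so it belongs to $C$. Hence every block lies in one part. The projection of $x$ to $\F_2^{I_1}$ then has some blocks in $\mathcal{G}$ and some outside $\mathcal{G}$. Such a vector is not in $C$, which is a contradiction.
\end{proof}

Let $M\subset\Omega$ be a number field, and let $(A,\lambda)$ be a simple variety of dimension $g$ as in Theorem \ref{contain}. Choose a finite Galois extension $M'/M$ of degree at least $4$ over which $(A,\lambda)$ has a model with rational $2$-torsion points. Put $H=\Gal(M'/M)$ and take $I$ and $C$ as in Lemma \ref{code}. For $i=(\gamma,j)\in I$ let $(A_i,\lambda_i)=(\gamma A,\gamma\lambda)$, and set
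\begin{equation*}
(P,\lambda_P)=\prod_{i\in I}(A_i,\lambda_i).
\end{equation*}
We identify $A_i[2]$ with $A[2]$ by means of $\gamma$. This preserves the Weil pairings, whose values are $\pm1$. Then $W=C\otimes A[2]$ is a maximal isotropic subgroup of $P[2]=\F_2^I\otimes A[2]$. Let
\begin{equation*}
\pi:P\longrightarrow B=P/W
\end{equation*}
be the quotient map. By \cite[\S23]{Mumford} there is a unique principal polarization $\lambda_B$ of $B$ with $\pi^*\lambda_B=2\lambda_P$. The variety $B$ has complex multiplication, and all its simple abelian subvarieties have dimension $g$.

For a polarization $\eta$ of a $g$-dimensional abelian variety $Y$ we put $\delta(Y,\eta)=(\deg\eta)^{1/2g}$. If $f:Y'\to Y$ is an isogeny and $\eta'$ is another polarization of $Y$, then
\begin{equation}\label{delta}
\begin{array}{c}
\delta(Y,2\eta)=2\delta(Y,\eta),\qquad\delta(Y',f^*\eta)=(\deg f)^{1/g}\delta(Y,\eta),\vspace{0.15cm}\\
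\delta(Y,\eta+\eta')\geq\delta(Y,\eta)+\delta(Y,\eta').
\end{array}
\end{equation}
The last statement is Minkowski's determinant inequality, because $(\deg\eta)^{1/2}$ is proportional to the determinant of the positive definite hermitian form attached to $\eta$. Below we use the same symbol for a polarization and its restriction to a subvariety.

\begin{lemma}\label{minimal}
For every simple abelian subvariety $Y$ of $B$ we have $\delta(Y,\lambda_B)\geq2$, with equality if and only if $Y=\pi(A_i)$ for some $i\in I$. Furthermore, $\pi$ induces an isomorphism $(A_i,2\lambda_i)\cong(\pi(A_i),\lambda_B)$.
\end{lemma}
\begin{proof}
Let $Y'$ be the identity component of $\pi^{-1}(Y)$, and let $d$ be the number of indices $i$ for which the projection $Y'\to A_i$ is nonzero. These projections are isogenies, so $\delta(Y',\lambda_P)\geq d$ by (\ref{delta}). Therefore
\begin{equation*}
\delta(Y,\lambda_B)=\frac{2\,\delta(Y',\lambda_P)}{|Y'\cap W|^{1/g}}\geq\frac{2d}{|Y'\cap W|^{1/g}}.
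\end{equation*}
If $Y'\cap W\neq0$, then $d\geq8$ by Lemma \ref{code} (ii). Since $|Y'\cap W|\leq|Y'[2]|=4^g$, we get $\delta(Y,\lambda_B)\geq4$. If $Y'\cap W=0$, then $\delta(Y,\lambda_B)\geq2d$. Finally, $d=1$ means that $Y'=A_i$ for some $i$. In this case $A_i\cap W=0$ and $\delta(Y,\lambda_B)=2$.
\end{proof}

\begin{theorem}\label{main}
For a number field $M$ the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $M$ is the field of moduli of an indecomposable principally polarized CM abelian variety.
\item[\textup{(ii)}] $M$ is the field of moduli of a principally polarized CM abelian variety.
\item[\textup{(iii)}] $M$ is contained in an abelian extension of a CM-field.
\item[\textup{(iv)}] The group $\Delta_M$ is abelian.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). By Proposition \ref{abelian} (ii) implies (iii), which is equivalent to (iv) by Lemma \ref{criterion}. Assume (iii), and let $(B,\lambda_B)$ be as above.

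Let $\sigma\in\Gal(\Qb/M)$. Then $\sigma P$ is obtained from $P$ by permuting the factors according to left translation on $H$, and this is compatible with our identifications of the groups $A_i[2]$. By Lemma \ref{code} (i) the resulting isomorphism $(\sigma P,\sigma\lambda_P)\cong(P,\lambda_P)$ carries $\sigma W$ to $W$. Hence $(\sigma B,\sigma\lambda_B)\cong(B,\lambda_B)$.

Conversely, suppose that $(\sigma B,\sigma\lambda_B)\cong(B,\lambda_B)$ for some $\sigma\in\Gal(\Qb/\Q)$. The left side contains $(\sigma A,2\sigma\lambda)$ as a simple subvariety with $\delta=2$. By Lemma \ref{minimal} we get $(\sigma A,\sigma\lambda)\cong(\gamma A,\gamma\lambda)$ for some $\gamma\in\Gal(\Qb/M)$. Thus $\gamma^{-1}\sigma$ is trivial on $\Q(A,\lambda)$, which contains $M$. So $\sigma$ is trivial on $M$, and we conclude that $\Q(B,\lambda_B)=M$.

It remains to show that $(B,\lambda_B)$ is indecomposable. Suppose that it is the polarized product of nonzero subvarieties $B_1$ and $B_2$. If $\pi(A_i)$ had nonzero projections to both of them, then (\ref{delta}) and Lemma \ref{minimal}, applied to the two images, would give $\delta(\pi(A_i),\lambda_B)\geq4$. Hence the sets $I_\nu=\{i~|~\pi(A_i)\subset B_\nu\}$ for $\nu=1,2$ form a partition of $I$. Both are nonempty since $\pi$ is surjective. Write an element of $W$ as $w_1+w_2$ with $w_\nu$ supported on $I_\nu$. Then $\pi(w_1)=-\pi(w_2)$ lies in $B_1\cap B_2=0$, so that $w_1,w_2\in W$. This contradicts Lemma \ref{code} (iii).
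\end{proof}

\begin{corollary}\label{value}
Let $M$ be a finite abelian extension of a CM-field or of a totally real field. Then there are an integer $g$, a CM-point $z$ of $\mathcal{A}_g$ and a function $f\in\Q(\mathcal{A}_g)$ regular at $z$ such that $M=\Q(z)=\Q(f(z))$.
\end{corollary}
\begin{proof}
We have $M\subset\Omega$, so Theorem \ref{main} provides $z$. The local ring of $\mathcal{A}_g$ at $z$ maps onto $\Q(z)$, and we take for $f$ a preimage of a primitive element.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The table below applies condition (iv) to some familiar fields. Here $n=[M:\Q]$, and $\Gamma$ is viewed as a permutation group of degree $n$.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\Gamma$ & real embeddings & $\Delta_M$ & does $M$ occur?\\
\hline
arbitrary & $n$ & $1$ & yes\\
metabelian (e.g.\ $n\leq3$) & arbitrary & abelian & yes\\
$S_4$ & $0$ & $(\Z/2\Z)^2$ & yes\\
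$S_4$ & $2$ & $A_4$ & no\\
$A_n$ or $S_n$, $n\geq5$ & less than $n$ & $A_n$ & no\\
\hline
\end{tabular}
\end{center}
\item[(ii)] The variety $B$ is not simple, and we have made no attempt to minimize its dimension. For simple varieties we claim only the inclusion of Theorem \ref{contain}.
\end{itemize}
\end{remark}

\section{CM-points over infinite extensions}\label{infinite}

We need two more known results.

\begin{proposition}\label{known}
\begin{itemize}
\item[\textup{(i)}] For given $g$ and $d$, there are only finitely many CM-points of $\mathcal{A}_g$ of degree at most $d$ over $\Q$.
\item[\textup{(ii)}] If $A$ is an abelian variety over a number field $M$ and all points of $A[n]$ are rational over $M$ for some $n\geq3$, then all endomorphisms of $A$ are defined over $M$.
\end{itemize}
\end{proposition}
\begin{proof}
For (i) see \cite{Tsimerman} and \cite[\S2]{OS}. For (ii) see \cite{Silverberg}.
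\end{proof}

\begin{theorem}\label{finite}
Let $L$ be a subfield of $\Qb$.
\begin{itemize}
\item[\textup{(i)}] The fields of moduli of principally polarized CM abelian varieties, of all dimensions, which lie in $L$ are exactly the number fields contained in $L\cap\Omega$. In particular, they are finite in number if and only if $[L\cap\Omega:\Q]<\infty$.
\item[\textup{(ii)}] Suppose that $[L\cap\Omega:\Q]<\infty$, and let $L'$ be any finite extension of $L$. Then $\mathcal{A}_g(L')$ contains only finitely many CM-points for each $g$.
\item[\textup{(iii)}] Let $L'$ be as in \textup{(ii)} and let $n\geq3$. Then, in all dimensions together, there are only finitely many isomorphism classes of simple principally polarized CM abelian varieties with level $n$ structure whose field of moduli lies in $L'$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) This is immediate from Theorem \ref{main}.

(ii) The group $\Gal(\Omega/L'\cap\Omega)$ is the image of $\Gal(\Qb/L')$, so it has finite index in $\Gal(\Omega/L\cap\Omega)$. Hence $M=L'\cap\Omega$ is a number field. By Proposition \ref{abelian} every CM-point of $\mathcal{A}_g(L')$ is rational over $M$, and we apply Proposition \ref{known} (i).

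(iii) Let $(A,\lambda,\alpha)$ be such a triple. Its field of moduli lies in $M$ by Proposition \ref{abelian}. Since $n\geq3$, the triple has no nontrivial automorphism, and so it has a model over $M$. By Proposition \ref{known} (ii) all endomorphisms of this model are defined over $M$. The traces of their action on the tangent space then lie in $M$, which means that $M$ contains the reflex field. Since $A$ is simple, the field $\mathrm{End}(A)\otimes\Q$ is the reflex field of the reflex type (\cite[\S8.3]{Shimura98}). It therefore embeds into $\widetilde{M}$, and
\begin{equation*}
2\dim A\leq[\widetilde{M}:\Q].
\end{equation*}
Each variety has only finitely many level $n$ structures, so the assertion follows from (ii).
\end{proof}

\begin{corollary}\label{example}
For each $m\geq5$ let $\theta_m$ be a root of $X^m-X-1$. For an infinite set $S$ of integers $m\geq5$, put $L_S=\Q(\theta_m~|~m\in S)$. Then $L_S\cap\Omega=\Q$. Thus the $L_S$ are uncountably many infinite extensions of $\Q$ to which Theorem \ref{finite} \textup{(ii)} and \textup{(iii)} apply, and for every $g$ all CM-points of $\mathcal{A}_g(L_S)$ are rational over $\Q$.
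\end{corollary}
\begin{proof}
Let $T$ be a finite subset of $S$, put $M=\Q(\theta_m~|~m\in T)$, and let $\Gamma=\Gal(\widetilde{M}/\Q)$. It suffices to show that $M\cap\Omega=\Q$. The polynomial $X^m-X-1$ has Galois group $S_m$ (\cite{Osada}). Hence the commutator subgroup of $\Gamma$ is a subgroup of $\Gamma'=\prod_{m\in T}A_m$ which maps onto every factor. The factors are pairwise non-isomorphic simple groups, so this subgroup equals $\Gamma'$.

The polynomial $X^m-X-1$ has at most three real roots. Thus $c$ acts nontrivially on its roots and does not centralize the factor $A_m$. It follows that $\Delta_M\cap A_m$ is a nontrivial normal subgroup of $A_m$, and therefore $\Gamma'\subset\Delta_M$. By Lemma \ref{criterion} the image of $\Delta_M$ in $\Gal(\widetilde{M}\cap\Omega/\Q)$ is abelian. Since $\Gamma'$ is perfect, it acts trivially on $\widetilde{M}\cap\Omega$. On the other hand, $\Gamma'$ permutes the embeddings of $M$ transitively. So an element of $M\cap\Omega$ has no conjugate other than itself, and lies in $\Q$.

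Finally, $S$ can be recovered from the nonabelian composition factors of the finite Galois subextensions of the normal closure of $L_S$. Hence the fields $L_S$ are distinct.
\end{proof}

\begin{remark}\label{answer}
\begin{itemize}
\item[(i)] The level structure cannot be omitted from Theorem \ref{finite} (iii), whatever the field. For every odd prime $\ell$ the Jacobian of $y^2=x^\ell+1$ is simple, has complex multiplication and has field of moduli $\Q$ (\cite[\S8.4 and \S15.4]{Shimura98}). So for moduli without level structure Hultberg's question has a negative answer. The most that one can ask is that an infinite extension contain no CM moduli other than those in $\Q$, and the fields $L_S$ achieve this.
\item[(ii)] The Mahler measure of $X^m-X-1$ is at most $\sqrt{3}$, so the Weil heights of the $\theta_m$ tend to zero. Hence the fields $L_S$ have Northcott number $0$, and their finiteness properties do not come from a scarcity of points of small height.
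\end{itemize}
\end{remark}

\end{document}
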